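\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\title[Two-phase harmonic map heat flow by a Neumann--Dirichlet splitting]
{Short-time existence and uniqueness for two-phase harmonic map heat flow
by a Neumann--Dirichlet splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K51, 35R37, 58E20}
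\keywords{harmonic map heat flow; prescribed interface; nearest-point projection}

\begin{document}

\begin{abstract}
Let a given smooth family of hypersurfaces divide $\T^d$ into two moving
phases. We consider harmonic map heat flows from these phases into compact
submanifolds $N^\pm\subset\R^L$. On the interface, the pair of traces must lie
in a compact submanifold $\Lambda\subset N^+\times N^-$, and the pair of outward
normal derivatives must be orthogonal to $\Lambda$. X.~Wang recently proved
that, for $q>d+2$, compatible data in $W_q^{2-2/q}$ have a unique short-time
solution in $W_q^{2,1}$, smooth up to the interface at positive times. We give
a short proof of this theorem. The unknown is split into its nearest-point
projection onto $\Lambda$, which has zero Neumann data, and a remainder, which
has zero Dirichlet data. Together with one auxiliary field, these solve a
triangular system of heat equations. A single contraction estimate gives
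existence and uniqueness, and the scalar Schauder theory gives smoothness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the Keller--Rubinstein--Sternberg problem one asks for the limit, as
$\varepsilon\to0$, of
\[
  \partial_tu^\varepsilon=\Delta u^\varepsilon
  -\varepsilon^{-2}\nabla\mathcal W(u^\varepsilon)
\]
when the potential $\mathcal W\ge0$ vanishes on two submanifolds
$N^\pm\subset\R^L$. The formal analysis in \cite{RSK1,RSK2} predicts an
interface $\Gamma_t$ moving by mean curvature, with a harmonic map heat flow in
each of the regions $\Omega_t^\pm$ that it bounds. Once the coupling between the
two regions is included, the equations for the maps read
\begin{equation}\label{eq:intro}
\begin{cases}
  \partial_tu^\pm=P_{T_{u^\pm}N^\pm}\Delta u^\pm&\text{in }\Omega_t^\pm,\\
  (u^+,u^-)\in\Lambda,\quad
  (-\partial_{\nu_t}u^+,\partial_{\nu_t}u^-)\perp T_{(u^+,u^-)}\Lambda
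  &\text{on }\Gamma_t.
\end{cases}
\end{equation}
The letter $P$ denotes orthogonal projection, the unit normal $\nu_t$ points
into $\Omega_t^+$, and $\Lambda$ is a submanifold of $N^+\times N^-$. The maps do
not influence the interface, so we may take its motion as given.

The constraint on the traces appears in the work of Lin--Pan--Wang \cite{LPW} on
the static problem. Lin--Wang \cite{LW} derived the conormal condition and, under
further geometric assumptions, proved local existence when $\Lambda$ is the
graph of a diffeomorphism between submanifolds of $N^\pm$. Fei--Lin--Wang--Zhang
\cite{FLWZ} justified the limit for the matrix-valued Allen--Cahn equation,
starting from a smooth solution of \eqref{eq:intro}. Their $\Lambda$ is not a
graph, and weak solutions for that model were constructed by Wang--Wang--Zhang
\cite{WWZ}. Local existence and uniqueness for arbitrary $\Lambda$ is a theorem
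of X.~Wang \cite{Wang}. We know of no other proof in this generality.

The proof in \cite{Wang} doubles a collar of the interface, following Struwe
\cite{Struwe} and Chen--Lin \cite{ChenLin}. This produces a quasilinear system,
which is joined to two bulk problems by a Schwarz iteration nested in a Schauder
fixed-point argument. Two uniqueness theorems and the regularity theory for
systems with mixed boundary conditions complete the argument. We show here that
the homogeneous Dirichlet and Neumann problems for the scalar heat equation are
enough.

\subsection*{Summary of results}
We reprove the main theorem of \cite{Wang} with no additional hypothesis
(Theorem~\ref{thm:main}). The proof also bounds the existence time from below
in terms of the norm of the data, which is not asserted in \cite{Wang}. Two
further results of that paper, smoothness at the initial corner and
continuation under a gradient bound, follow from the same estimates
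(Corollaries~\ref{cor:corner} and~\ref{cor:continuation}).

\subsection*{Ideas of the proof}
Near $\Gamma_t$, pair the value of $u$ at each point with its value at the
mirror point in the other phase. Let $\cP u$ be obtained by projecting this
pair onto $\Lambda$. There are three steps.
\begin{enumerate}[label=\emph{(\arabic*)},leftmargin=2.3em]
\item \emph{Linear boundary conditions.} The interface conditions say that
$a=\cP u$ has zero Neumann data and that $b=u-\cP u$ has zero Dirichlet data. We
treat $a$ and $b$ as independent, unconstrained unknowns.
\item \emph{A triangular system.} The heat operator does not commute with
reflection across a curved interface, so the equation for $a$ contains second
derivatives of $u$. They come multiplied by the signed distance $s$ to
$\Gamma_t$. The product $c=su$ solves a homogeneous Dirichlet problem whose
source involves only $u$ and $\nabla u$. Solving first for $c$ and then for $a$
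and $b$ therefore gains a full derivative.
\item \emph{Recovering the constraint.} At a fixed point $u=a+b$, the defect
$\cP u-a$ solves the heat equation. Its pair of boundary values is normal to
$\Lambda$, and its pair of normal derivatives is tangent to $\Lambda$. The
boundary term in the energy identity thus vanishes, and so does the defect.
\end{enumerate}

Several ingredients are borrowed. The pairing of mirror points is taken from
\cite{Wang}, where a moving-domain energy estimate is also used, to prove
uniqueness. The fields $a$ and $b$ are the even and odd parts of $u$ under the
target reflection of \cite{Struwe,ChenLin}. Separating tangential and normal
components, in target charts or after linearization, is familiar from regularity
theory \cite{ChenLin,LW,Wang}. Solving the flow in the ambient space by a
contraction in $C^1$, and then showing that the distance to the target stays
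zero, is classical; see \cite{ES,Hamilton} and \cite[Chapter~5]{LWbook}. What we
add is the use of $(a,b,c)$ as global unknowns, together with step (3).

\subsection*{Organization}
The statements are in Section~\ref{sec:results}. Sections~\ref{sec:geometry}
and~\ref{sec:system} set up the triangular system, and Section~\ref{sec:fixed}
completes the proof of the theorem. The corollaries are proved in
Section~\ref{sec:consequences}. Appendix~\ref{app:linear} records the scalar
linear theory that we quote. No result of \cite{Wang} is used.

\section{Main results}
\label{sec:results}

\subsection{The prescribed-interface problem and main theorem}

Let $d\ge2$ and $L\ge1$. We are given disjoint submanifolds $N^\pm\subset\R^L$
and a nonempty submanifold $\Lambda\subset N^+\times N^-\subset\R^{2L}$, all
compact, smooth, embedded, and without boundary. We are also given closed
hypersurfaces $\Gamma_t\subset\T^d=\R^d/\mathbb Z^d$, $0\le t\le T_0$, which are
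the images of a smooth family of embeddings of $\Gamma_0$. The complement of
$\Gamma_t$ consists of two nonempty domains $\Omega_t^\pm$, each with boundary
$\Gamma_t$, and $\nu_t$ is the unit normal pointing into $\Omega_t^+$. By isotopy
extension, we may fix a smooth family of diffeomorphisms $\Psi_t$ of $\T^d$ with
$\Psi_0=\mathrm{Id}$ and $\Psi_t(\Omega_0^\pm)=\Omega_t^\pm$.

For $0<T\le T_0$ put
\[
  Q_T^\pm=\{(x,t):0<t<T,\ x\in\Omega_t^\pm\},\qquad
  Q_T=Q_T^+\cup Q_T^-,\qquad \Omega_t=\Omega_t^+\cup\Omega_t^-.
\]
Sobolev and H\"older norms on $Q_T^\pm$ are those of the pullback by $\Psi_t$ to
$\Omega_0^\pm\times(0,T)$. A \emph{field} on $Q_T$ or $\Omega_t$ is a pair
$w=(w^+,w^-)$ of $\R^L$-valued functions, one on each phase. Spaces of fields are
products of the spaces on the two phases, with no matching across $\Gamma_t$.
The traces and outward normal derivatives of a field form the $\R^{2L}$-valued
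functions
\[
  \gamma_0w=(w^+,w^-)|_{\Gamma_t},\qquad
  \gamma_1w=(-\partial_{\nu_t}w^+,\partial_{\nu_t}w^-)|_{\Gamma_t}.
\]
In this notation the problem is
\begin{equation}\label{eq:problem}
\begin{cases}
  \partial_tu^\pm=P_{T_{u^\pm}N^\pm}\Delta u^\pm&\text{in }Q_T^\pm,\\
  \gamma_0u\in\Lambda,\quad\gamma_1u\perp T_{\gamma_0u}\Lambda
     &\text{on }\Gamma_t,\ 0<t\le T,\\
  u(\cdot,0)=u_0&\text{in }\Omega_0.
\end{cases}
\end{equation}

Throughout, $q>d+2$ and $0<\alpha<1-(d+2)/q$. We write $C^{k+\alpha}(Q_T)$ for
the parabolic H\"older space $C^{k+\alpha,(k+\alpha)/2}$ on the closures of the
two phases. The Sobolev embeddings give
$W_q^{2,1}(Q_T)\subset C^{1+\alpha}(Q_T)$ and
$W_q^{2-2/q}(\Omega_0^\pm)\subset C^1(\overline{\Omega_0^\pm})$. Hence the initial
and interface conditions hold as Sobolev traces exactly when they hold
pointwise.

\begin{definition}[Strong solution]
A \emph{strong solution} on $[0,T]$ is a field $u\in W_q^{2,1}(Q_T)$ such that
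$u^\pm$ takes values in $N^\pm$, the first line of \eqref{eq:problem} holds
almost everywhere, and the other two lines hold in the sense of traces.
\end{definition}

\begin{theorem}[Short-time existence, uniqueness, and smoothing
{\cite[Theorem~2.2]{Wang}}]\label{thm:main}
Let $q>d+2$, and let $u_0^\pm\in W_q^{2-2/q}(\Omega_0^\pm;N^\pm)$ satisfy
\begin{equation}\label{eq:compat}
  \gamma_0u_0\in\Lambda,\qquad\gamma_1u_0\perp T_{\gamma_0u_0}\Lambda
  \qquad\text{on }\Gamma_0.
\end{equation}
Then \eqref{eq:problem} has a strong solution on $[0,T]$ for some $T\in(0,T_0]$
depending only on the geometry, on $q$, and on an upper bound for
$\|u_0\|_{W_q^{2-2/q}}$. On any interval $[0,T]\subset[0,T_0]$ there is at most
one strong solution, and it is smooth up to the interface on
$\{\tau\le t\le T\}$ for every $\tau\in(0,T)$.
\end{theorem}

\subsection{Two consequences}

The next statements are \cite[Corollary~2.4 and Proposition~7.1]{Wang}. They
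play no part in the proof of the theorem.

\begin{corollary}[Smoothness at the initial corner]\label{cor:corner}
If, in addition, $u_0$ is smooth up to $\Gamma_0$ and compatible to all orders in
the sense recalled in Section~\ref{sec:consequences}, then
$u^\pm\in C^\infty(\overline{Q_T^\pm})$.
\end{corollary}

\begin{corollary}[Continuation]\label{cor:continuation}
Let $0<T_*<T_0$, and let $u$ be a strong solution on $[0,S]$ for every $S<T_*$.
If $\nabla u$ is bounded on $Q_{T_*}$, then $u$ extends as a strong solution
beyond $T_*$.
\end{corollary}

\section{Geometry of the trace constraint}
\label{sec:geometry}

\noindent\textit{Conventions.} We write $H=\partial_t-\Delta$ and sum over
repeated spatial indices. Constants may depend on $q$, $\alpha$, and the
geometry, but never on $T$. The number $\delta\in(0,1)$ is small enough for the
tubular neighborhoods below.

\subsection{Nearest-point projections}

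For $M\in\{N^+,N^-,\Lambda\}$, let $\Pi_M$ be a smooth map of the ambient
Euclidean space into itself that equals the nearest-point projection wherever
$\dist(\cdot,M)<\delta$. Then $D\Pi_M(z)=P_{T_zM}$ for $z\in M$. Moreover,
\begin{equation}\label{eq:orth}
  \bigl(\Pi_M(z)-z\bigr)\cdot D\Pi_M(z)\xi=0
  \qquad\text{for all $\xi$, if }\dist(z,M)<\delta,
\end{equation}
because the first factor is normal and the second is tangent to $M$ at
$\Pi_M(z)$.

If $\phi$ is smooth and $w\in W_q^{2,1}$, then $\phi(w)\in W_q^{2,1}$, since $w$
and $\nabla w$ are bounded, and
\begin{equation}\label{eq:chain}
  H\phi(w)=D\phi(w)Hw-D^2\phi(w)(\partial_iw,\partial_iw).
\end{equation}
Let $\Pi_N$ stand for $\Pi_{N^\pm}$ on the phase $\pm$, and set
$F(v)=-D^2\Pi_N(v)(\partial_iv,\partial_iv)$. For every field
$u\in W_q^{2,1}(Q_T)$, the chain rule gives
\begin{equation}\label{eq:HPiN}
  H\Pi_N(u)=D\Pi_N(u)Hu+F(u).
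\end{equation}
If $u^\pm$ takes values in $N^\pm$, this reads
$Hu-F(u)=\partial_tu-P_{T_uN^\pm}\Delta u$. For such fields, the first line of
\eqref{eq:problem} is therefore equivalent to $Hu=F(u)$.

\subsection{Reflection across the interface}

Let $s$ be a smooth function on $\T^d\times[0,T_0]$ that equals the signed
distance to $\Gamma_t$ on $\mathcal U=\{(x,t):\dist(x,\Gamma_t)<\delta\}$. On
$\mathcal U$ define $\rho(x,t)=x-2s\nabla s$, and write $w\circ\rho$ for
$w(\rho(x,t),t)$. At each time, $\rho$ is a smooth involution that fixes
$\Gamma_t$, exchanges the phases, and satisfies $s\circ\rho=-s$. Choose a smooth
cutoff $\chi$ with compact support in $\mathcal U$ and equal to one near the
interface. For a field $w$, put
\[
  w^*=\chi\,(w\circ\rho),
\]
extended by zero. More generally, a \emph{reflected operator of order $k$} is a
map $w\mapsto\sum_{|\mu|\le k}e_\mu\,(\partial_x^\mu w)\circ\rho$, with smooth
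scalar coefficients $e_\mu$ of compact support in $\mathcal U$. It acts at each
fixed time, and on Sobolev and H\"older spaces of fields it has the mapping
properties of a spatial differential operator of order $k$.

\begin{lemma}[Commutation with the heat operator]\label{lem:commute}
There are reflected operators $E_1$ and $E_2$, of orders one and two, such that
\[
  H(w^*)=(Hw)^*+E_1w+E_2(sw)\qquad\text{for all }w\in W_q^{2,1}(Q_T).
\]
\end{lemma}

\begin{proof}
By the chain rule, up to a reflected operator of order one applied to $w$,
\[
  H(w^*)-(Hw)^*=\chi\,\bigl(I-D\rho\,D\rho^\top\bigr):(\nabla^2w)\circ\rho.
\]
We have $D\rho=I-2\nabla s\otimes\nabla s-2s\nabla^2s$. Since $|\nabla s|=1$ and
$(\nabla^2s)\nabla s=0$ on $\mathcal U$,
\[
  I-D\rho\,D\rho^\top=sB,\qquad B=4\nabla^2s-4s(\nabla^2s)^2.
\]
Finally, $s\,(\nabla^2w)\circ\rho=-(s\nabla^2w)\circ\rho$, and
$s\nabla^2w-\nabla^2(sw)$ involves only $w$ and $\nabla w$. So we may take
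$E_2c=-\chi B:(\nabla^2c)\circ\rho$.
\end{proof}

\subsection{The projected field}

Write $\Pi_\Lambda=(\Pi_\Lambda^+,\Pi_\Lambda^-)$ with
$\Pi_\Lambda^\pm:\R^{2L}\to\R^L$. For any field $w$, define
\[
  \cP w=\pi(w,w^*),\qquad
  \pi(z,z')=
  \begin{cases}
    \Pi_\Lambda^+(z,z')&\text{on the phase }+,\\
    \Pi_\Lambda^-(z',z)&\text{on the phase }-.
  \end{cases}
\]
On $\Gamma_t$ we have $\rho=\mathrm{Id}$ and $D\rho\,\nu_t=-\nu_t$. Thus the trace
and the outward normal derivative of $w^*$ on either side are those of $w$ on the
other side. Consequently, if $w$ is $C^1$ in space up to the interface,
\begin{equation}\label{eq:traces}
  \gamma_0\cP w=\Pi_\Lambda(\gamma_0w),\qquad
  \gamma_1\cP w=D\Pi_\Lambda(\gamma_0w)\,\gamma_1w.
\end{equation}
In particular,
\begin{equation}\label{eq:split}
  \gamma_0w\in\Lambda,\ \ \gamma_1w\perp T_{\gamma_0w}\Lambda
  \qquad\Longrightarrow\qquad
  \gamma_1\cP w=0,\ \ \gamma_0(w-\cP w)=0.
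\end{equation}

\section{The triangular system}
\label{sec:system}

\subsection{Equations for the auxiliary fields}

For fields $v$ and $c$, put $V=(v,v^*)$ and
\begin{align*}
  K(v)&=sF(v)+(Hs)v-2\,\partial_is\,\partial_iv,\\
  G(v,c)&=D\pi(V)\bigl(F(v),\,F(v)^*+E_1v+E_2c\bigr)
          -D^2\pi(V)(\partial_iV,\partial_iV).
\end{align*}
The product rule, \eqref{eq:chain}, and Lemma~\ref{lem:commute} show that, for
$u\in W_q^{2,1}(Q_T)$,
\begin{equation}\label{eq:identities}
  Hu=F(u)\qquad\Longrightarrow\qquad
  H(su)=K(u),\quad H\cP u=G(u,su).
\end{equation}

Only the structure of these expressions matters. Let $X_T$ be the Banach space of
fields that are continuous, together with their spatial gradients, on the closure
of each phase, with norm $\|v\|_{X_T}=\sup_{Q_T}(|v|+|\nabla v|)$. Write
\[
  G(v,c)=G_0(v)+G_1(v)E_2c.
\]
Each of $F,K,G_0,G_1$ is built from $v$ and $\nabla v$ by reflected operators of
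order zero and by composition with smooth functions, which may depend on $(x,t)$
and on the phase. Hence all four have the following properties.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item They are bounded and Lipschitz from the ball $\{\|v\|_{X_T}\le R\}$ to
$L^\infty(Q_T)$, with constants that depend on $R$ but not on $T$.
\item If $v$ is of class $C^{k+\alpha}$ on a time strip, $k\ge1$, then they are
of class $C^{k-1+\alpha}$ on that strip.
\end{enumerate}

\subsection{The solution map}

Let $u_0$ be as in Theorem~\ref{thm:main}. Given $v\in X_T$, solve in turn
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
  Hc&=K(v), &\qquad \gamma_0c&=0, &\qquad c(\cdot,0)&=su_0,\\
  Ha&=G(v,c), & \gamma_1a&=0, & a(\cdot,0)&=\cP u_0,\\
  Hb&=F(v)-G(v,c), & \gamma_0b&=0, & b(\cdot,0)&=u_0-\cP u_0,
\end{aligned}
\right.
\end{equation}
and set
\[
  \Phi(v)=a+b.
\]
Once its right-hand side is known, each line of \eqref{eq:system} is a collection
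of uncoupled scalar heat equations, one for each phase and component.

\begin{proposition}[Uniform estimates]\label{prop:estimates}
For every $T\in(0,T_0]$ and $v\in X_T$, the system \eqref{eq:system} has a unique
solution in $W_q^{2,1}(Q_T)$. For every $R>0$ there is a constant $A=A(R)$,
independent of $T$, such that
\begin{align}
  \|\Phi(v)\|_{W_q^{2,1}(Q_T)}+\|\Phi(v)\|_{C^{1+\alpha}(Q_T)}&\le A,
  \label{eq:bound}\\
  \|\Phi(v)-\Phi(\tilde v)\|_{C^{1+\alpha}(Q_T)}&\le A\|v-\tilde v\|_{X_T}
  \label{eq:lip}
\end{align}
whenever $\|u_0\|_{W_q^{2-2/q}}$, $\|v\|_{X_T}$, and $\|\tilde v\|_{X_T}$ are at
most $R$.
\end{proposition}

\begin{proof}
The symbol $\lesssim$ hides a constant depending on $R$. The three initial values
have norm $\lesssim1$ in $W_q^{2-2/q}$. For $\cP u_0$ this follows from
$\nabla\cP u_0=D\pi(U_0)\nabla U_0$, where $U_0=(u_0,u_0^*)$: the factor
$D\pi(U_0)$ is $C^1$, and multiplication by a $C^1$ function is bounded on
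$W_q^{1-2/q}$. The initial values satisfy the respective boundary conditions, by
\eqref{eq:compat}, \eqref{eq:split}, and $s|_{\Gamma_0}=0$.

Mark with a tilde the fields generated by $\tilde v$. By (F1) and
Lemma~\ref{lem:linear}(a), the first problem in \eqref{eq:system} is uniquely
solvable, and
\[
  \|c\|_{W_q^{2,1}}\lesssim1,\qquad
  \|c-\tilde c\|_{W_q^{2,1}}\lesssim\|v-\tilde v\|_{X_T}.
\]
Hence $\|G(v,c)\|_{L^q}\lesssim1$. Likewise, the difference
\begin{equation}\label{eq:Gdiff}
  G(v,c)-G(\tilde v,\tilde c)
  =G_0(v)-G_0(\tilde v)+\bigl(G_1(v)-G_1(\tilde v)\bigr)E_2c
   +G_1(\tilde v)E_2(c-\tilde c)
\end{equation}
has $L^q$ norm $\lesssim\|v-\tilde v\|_{X_T}$. Now apply
Lemma~\ref{lem:linear}(a) to $a$, $b$, $a-\tilde a$, and $b-\tilde b$.
\end{proof}

\section{Banach fixed point and recovery}
\label{sec:fixed}

\subsection{Recovery of the constraints}

One energy estimate restores both the interface conditions and the target
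constraint.

\begin{lemma}[Vanishing of a defect]\label{lem:energy}
Let $e\in W_q^{2,1}(Q_T)$ satisfy $e(\cdot,0)=0$, $e\cdot He=0$ almost everywhere,
and $\gamma_0e\cdot\gamma_1e=0$ on every $\Gamma_t$. Then $e=0$.
\end{lemma}

\begin{proof}
Let $Y=(\partial_t\Psi_t)\circ\Psi_t^{-1}$. The function
$t\mapsto\int_{\Omega_t}|e|^2$ is absolutely continuous. The transport formula and
Green's formula on each phase give, for almost every $t$,
\begin{align*}
  \frac12\frac{d}{dt}\int_{\Omega_t}|e|^2
  &=\int_{\Omega_t}\Bigl(e\cdot\Delta e+\tfrac12\operatorname{div}(|e|^2Y)\Bigr)\\
  &=\int_{\Gamma_t}\gamma_0e\cdot\gamma_1e
    +\int_{\Omega_t}\Bigl(-|\nabla e|^2+e\cdot Y_i\partial_ie
       +\tfrac12|e|^2\operatorname{div}Y\Bigr)
  \le C\int_{\Omega_t}|e|^2,
\end{align*}
where the last step is Young's inequality. Gronwall's lemma gives $e=0$.
\end{proof}

\begin{proposition}[Solutions and fixed points]\label{prop:equiv}
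Let $0<T\le T_0$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2.3em]
\item Every strong solution on $[0,T]$ is a fixed point of $\Phi$ in $X_T$.
\item A fixed point $u\in X_T$ of $\Phi$ is a strong solution, provided that
\begin{equation}\label{eq:tube}
  \dist(u^\pm,N^\pm)<\delta\quad\text{and}\quad\dist(\gamma_0u,\Lambda)<\delta
  \qquad\text{for }0\le t\le T.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A strong solution satisfies $Hu=F(u)$. By \eqref{eq:identities} and
\eqref{eq:split}, the fields $c=su$, $a=\cP u$, and $b=u-\cP u$ solve
\eqref{eq:system} with $v=u$. Thus $\Phi(u)=u$.

(b) Let $(c,a,b)$ solve \eqref{eq:system} with $v=u$, so that
$u=a+b\in W_q^{2,1}(Q_T)$. Adding the last two lines gives $Hu=F(u)$ and
$u(\cdot,0)=u_0$. By \eqref{eq:identities}, the fields $su$ and $c$ solve the same
Dirichlet problem, so $c=su$. Using \eqref{eq:identities} again, we get
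$H\cP u=G(u,c)=Ha$. The defect $e=\cP u-a$ therefore satisfies $He=0$ and
$e(\cdot,0)=0$. Since $\gamma_0a=\gamma_0u$ and $\gamma_1a=0$, the formulas
\eqref{eq:traces} give
\[
  \gamma_0e=\Pi_\Lambda(\gamma_0u)-\gamma_0u,\qquad
  \gamma_1e=D\Pi_\Lambda(\gamma_0u)\,\gamma_1u.
\]
These vectors are orthogonal by \eqref{eq:orth}, so Lemma~\ref{lem:energy} gives
$e=0$. Now $\gamma_0e=0$ says that $\gamma_0u\in\Lambda$, and then $\gamma_1e=0$
says that $\gamma_1u\perp T_{\gamma_0u}\Lambda$.

Next let $\bar e=\Pi_N(u)-u$. It vanishes at $t=0$, and it vanishes on $\Gamma_t$
because $\Lambda\subset N^+\times N^-$. By \eqref{eq:HPiN} we have
$H\bar e=D\Pi_N(u)Hu$, which is orthogonal to $\bar e$ by \eqref{eq:orth}.
Lemma~\ref{lem:energy} gives $\bar e=0$. Hence $u^\pm$ takes values in $N^\pm$,
and $Hu=F(u)$ is the first line of \eqref{eq:problem}.
\end{proof}

\subsection{Completion of the proof}

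The definition of the H\"older norm provides a constant $C_0$ such that
\begin{equation}\label{eq:increment}
  |w(\Psi_ty,t)-w(\Psi_{t_0}y,t_0)|+|\nabla w(\Psi_ty,t)-\nabla w(\Psi_{t_0}y,t_0)|
  \le C_0(t-t_0)^{\alpha/2}\|w\|_{C^{1+\alpha}(Q_T)}
\end{equation}
on each closed phase, for $0\le t_0\le t\le T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Choose $R$ at least as large as both $\|u_0\|_{W_q^{2-2/q}}$ and
$1+\sup(|u_0|+|\nabla u_0|)$. By the Sobolev embedding, this choice needs only an
upper bound for the first of these quantities. Let $A=A(R)$, and take $T\le T_0$
with
\[
  C_0AT^{\alpha/2}\le\delta/2<1/2.
\]
Every $\Phi(v)$ has initial value $u_0$. So \eqref{eq:bound}, \eqref{eq:lip}, and
\eqref{eq:increment} with $t_0=0$ show that $\Phi$ maps the closed ball of radius
$R$ in $X_T$ into itself, with Lipschitz constant at most $1/2$. Its fixed point
$u$ satisfies $|u(\Psi_ty,t)-u_0(y)|\le\delta/2$ on each closed phase, which
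implies \eqref{eq:tube}. By Proposition~\ref{prop:equiv}(b), $u$ is a strong
solution.

\emph{Uniqueness.} Let $u$ and $\tilde u$ be strong solutions on any interval
$[0,T]$, and put $z=u-\tilde u$. Let $R$ bound their norms in $X_T$ and the norm
of $u_0$. Put $A=A(R)$, and fix $h>0$ with $C_0Ah^{\alpha/2}\le1/2$. Suppose that
$z=0$ for $t\le t_0$, and let $S=\min\{t_0+h,T\}$. By
Proposition~\ref{prop:equiv}(a), both solutions are fixed points of $\Phi$ in
$X_S$. Hence \eqref{eq:increment} and \eqref{eq:lip} give
\[
  \|z\|_{X_S}\le C_0h^{\alpha/2}\|z\|_{C^{1+\alpha}(Q_S)}\le\tfrac12\|z\|_{X_S}.
\]
Thus $z=0$ for $t\le S$. Starting from $t_0=0$, we reach $T$ in finitely many
steps.

\emph{Smoothness.} Let $\mathcal H^k$ be the class of functions that are
$C^{k+\alpha}$, up to the interface, on $\{\tau\le t\le T\}$ for every $\tau>0$.
For $k\ge1$ and $w\in W_q^{2,1}(Q_T)$ with $\gamma_0w=0$ or $\gamma_1w=0$, we have
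\begin{equation}\label{eq:gain}
  w,\ Hw\in\mathcal H^{k-1}\qquad\Longrightarrow\qquad w\in\mathcal H^{k+1}.
\end{equation}
Indeed, if $\eta(t)$ is smooth and vanishes near $t=0$, then
Lemma~\ref{lem:linear}(b) applies to $\eta w$, because
$H(\eta w)=\eta Hw+\eta'w$.

Let $u$ be a strong solution, and let $(c,a,b)$ solve \eqref{eq:system} with
$v=u=a+b$. These three fields belong to $\mathcal H^1$. Suppose that they belong
to $\mathcal H^k$. By (F2), the functions $F(u),K(u),G_0(u),G_1(u)$ lie in
$\mathcal H^{k-1}$. Then \eqref{eq:gain} gives $c\in\mathcal H^{k+1}$. It follows
that $G(u,c)\in\mathcal H^{k-1}$, and \eqref{eq:gain} gives
$a,b\in\mathcal H^{k+1}$. By induction, $u\in\mathcal H^k$ for every $k$.
\end{proof}

\section{The initial corner and continuation}
\label{sec:consequences}

Call a smooth function \emph{flat} if it vanishes to infinite order at $t=0$. When
$u_0$ is smooth, the equation $Hu=F(u)$ determines a formal Taylor series in $t$.
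Borel's lemma then provides a smooth field $\hat u$ with $\hat u(\cdot,0)=u_0$ and
$H\hat u-F(\hat u)$ flat. As in \cite[Appendix~A]{Wang}, $u_0$ is
\emph{compatible to all orders} if $\gamma_0\hat u-\Pi_\Lambda(\gamma_0\hat u)$
and $D\Pi_\Lambda(\gamma_0\hat u)\gamma_1\hat u$ are flat. The spaces
$\mathring C^{k+\alpha}$ used below are defined in Appendix~\ref{app:linear}.

\begin{proof}[Proof of Corollary~\ref{cor:corner}]
Put $\hat c=s\hat u$, $\hat a=\cP\hat u$, and $\hat b=\hat u-\hat a$. By
\eqref{eq:traces} and the computation behind \eqref{eq:identities}, these fields
solve \eqref{eq:system} with $v=\hat u$, up to flat errors. After adding flat
fields to $\hat a$ and $\hat b$, we may assume that the boundary conditions hold
exactly; $\hat u-\hat a-\hat b$ is then flat.

Let $(c,a,b)$ solve \eqref{eq:system} with $v=u$. The differences $c-\hat c$,
$a-\hat a$, $b-\hat b$ lie in $\mathring C^{1+\alpha}$. If they lie in
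$\mathring C^{k+\alpha}$, then so does $u-\hat u$, and the values of
$F,K,G_0,G_1$ at $u$ and at $\hat u$ differ by elements of
$\mathring C^{k-1+\alpha}$. Lemma~\ref{lem:linear}(b) gives
$c-\hat c\in\mathring C^{k+1+\alpha}$. By \eqref{eq:Gdiff} and the same lemma,
$a-\hat a$ and $b-\hat b$ also lie in $\mathring C^{k+1+\alpha}$. The claim follows
by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuation}]
The targets are compact, so $\|u\|_{X_S}$ is bounded uniformly for $S<T_*$. Since
$u=\Phi(u)$ on each $[0,S]$, the estimate \eqref{eq:bound} gives
$u\in W_q^{2,1}(Q_{T_*})$. The trace of $u$ at $T_*$ thus belongs to
$W_q^{2-2/q}(\Omega_{T_*})$. By continuity of $u$ and $\nabla u$, it takes values
in $N^\pm$ and satisfies the interface conditions. Theorem~\ref{thm:main} yields a
strong solution starting from this trace at time $T_*$. The two solutions agree at
$T_*$, so together they form a field of class $W_q^{2,1}$.
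\end{proof}

\appendix

\section{Scalar parabolic estimates}
\label{app:linear}

Let $\mathring C^{k+\alpha}$ consist of those $f\in C^{k+\alpha,(k+\alpha)/2}$
with $\partial_t^if(\cdot,0)=0$ for $2i\le k$. Equivalently, $f$ stays in the same
H\"older class when it is extended by zero to $t<0$. We use the following
classical theorem, with $q$ and $\alpha$ as above.

\begin{theorem}[Dirichlet and oblique derivative problems]\label{thm:classical}
Let $D\subset\T^d$ be a smooth domain, and let
$\mathscr L=\partial_t-g^{ij}\partial_{ij}-g^i\partial_i$ be a scalar uniformly
parabolic operator with smooth coefficients on $\overline D\times[0,T]$. Let
$\mathscr Bw$ be either $w|_{\partial D}$ or $\beta\cdot\nabla w|_{\partial D}$,
where $\beta$ is smooth on $\partial D\times[0,T]$ and nowhere tangent to
$\partial D$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2.3em]
\item Let $f\in L^q(D\times(0,T))$ and $w_0\in W_q^{2-2/q}(D)$, with
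$\mathscr Bw_0=0$ at $t=0$. Then the problem $\mathscr Lw=f$, $\mathscr Bw=0$,
$w(\cdot,0)=w_0$ has a unique solution $w\in W_q^{2,1}(D\times(0,T))$, and the
linear map $(f,w_0)\mapsto w$ is bounded.
\item If $w_0=0$ and $f\in\mathring C^{k+\alpha}$ for an integer $k\ge0$, then
$w\in\mathring C^{k+2+\alpha}$.
\end{enumerate}
\end{theorem}

For (a), see \cite[Chapter~IV, \S9]{LSU} or \cite[Theorem~2.1]{DHP}. Part (b) is
\cite[Chapter~IV, Theorems~5.2 and~5.3]{LSU}. The compatibility conditions
required there are satisfied, because the initial time derivatives of $w$
computed from the equation all vanish. These references are written for Euclidean
domains. Their proofs patch whole-space and half-space solutions with a finite
partition of unity, and apply unchanged on the flat torus.

\begin{lemma}[The heat equation on the moving phases]\label{lem:linear}
Let $j\in\{0,1\}$ and $0<T\le T_0$.
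\begin{enumerate}[label=\emph{(\alph*)},leftmargin=2.3em]
\item For $f\in L^q(Q_T)$ and $w_0\in W_q^{2-2/q}(\Omega_0)$ with $\gamma_jw_0=0$,
there is a unique field $w\in W_q^{2,1}(Q_T)$ with $Hw=f$, $\gamma_jw=0$, and
$w(\cdot,0)=w_0$. With $C$ independent of $T$,
\[
  \|w\|_{W_q^{2,1}(Q_T)}+\|w\|_{C^{1+\alpha}(Q_T)}
  \le C\bigl(\|f\|_{L^q(Q_T)}+\|w_0\|_{W_q^{2-2/q}(\Omega_0)}\bigr).
\]
\item If $w_0=0$ and $f\in\mathring C^{k+\alpha}(Q_T)$, then
$w\in\mathring C^{k+2+\alpha}(Q_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat each phase and each component separately. Pulling back by $\Psi_t$ turns $H$
into an operator $\mathscr L$ as above on $\Omega_0^\pm$. It turns
$\partial_{\nu_t}$ into the derivative along the transversal field
$(D\Psi_t)^{-1}(\nu_t\circ\Psi_t)$. Theorem~\ref{thm:classical} now gives
everything except the displayed estimate. For that, extend $f$ by zero to
$Q_{T_0}$, solve on $Q_{T_0}$, use the embedding
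$W_q^{2,1}(Q_{T_0})\subset C^{1+\alpha}(Q_{T_0})$, and restrict to $Q_T$.
\end{proof}

\end{document}
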